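\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\Rg}{\mathcal{R}_\gamma}
\newcommand{\sD}{\sqrt{-\Delta_g}}
\newcommand{\sDt}{\sqrt{-\Delta_{\tilde g}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Critical geodesic restrictions without folds]{Critical geodesic restriction bounds in nonpositive curvature without fold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blair's logarithmic improvements of the critical geodesic restriction bounds for eigenfunctions and quasimodes. Earlier proofs estimate oscillatory integral operators with fold singularities and need four derivatives of the distance function on the universal cover. The proof here needs two. On surfaces, the folds occur in so few terms that these can be estimated by their absolute values. In three dimensions, we combine the convexity of the distance function with the positivity of the spectral multiplier. This also removes the hypothesis of constant curvature from the three dimensional theorem.
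\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(M,g)$ be a compact, connected Riemannian manifold without boundary, of dimension $n=2$ or $3$, and let $\Delta_g\leq 0$ be its Laplacian. For a unit speed geodesic segment $\gamma:[0,1]\to M$, write $\Rg f=f\circ\gamma$. One way to measure the concentration of eigenfunctions and quasimodes is through the $L^p$ norms of these restrictions. Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu} proved bounds for such norms which hold on every manifold. The critical exponents for this problem are $p_2=4$ and $p_3=2$, where one has
\begin{equation}\label{universal}
\left\|\Rg\circ\mathbf{1}_{[\lambda,\lambda+1]}(\sD)\right\|_{L^2(M)\to L^{p_n}(\gamma)}\lesssim (1+\lambda)^{\frac{n-1}{4}},\qquad \lambda\geq 0,
\end{equation}
uniformly in $\gamma$. This is proved in \cite{BGT} for $n=2$ and by Chen and Sogge \cite{ChenSogge} for $n=3$.

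When the curvature is nonpositive, B\'erard's analysis of the wave kernel \cite{Berard} allows one to shrink the spectral window to length $(\log\lambda)^{-1}$. For $p>p_n$, Chen \cite{Chen} obtained a gain of $(\log\lambda)^{-1/2}$ in this way, in parallel with the $L^p(M)$ bounds of Hassell and Tacy \cite{HassellTacy}. For $n=2$ and $p<4$, the qualitative gain of Sogge and Zelditch \cite{SoggeZelditch} was made logarithmic by Blair and Sogge \cite{BlairSogge}.

At $p=p_n$, the first improvements were the little-$o$ bounds of \cite{ChenSogge}. Xi and Zhang \cite{XiZhang} gained $(\log\lambda)^{-1/4}$ on surfaces of constant curvature, and Blair \cite{Blair} extended this to all nonpositively curved surfaces. For $n=3$ and constant negative curvature, the gain is $(\log\lambda)^{-1/2+\epsilon}$ in \cite{Blair} and $(\log\lambda)^{-1/2}$ in the work of C.~Zhang \cite{CZhang}. These proofs all involve oscillatory integral operators whose phase $\phi(r,s)$ is the distance between points on two lifts of $\gamma$. Since $\partial^2_{rs}\phi$ can vanish, they require a lower bound on a third derivative of $\phi$, upper bounds on its derivatives through order four, and a quantitative estimate for operators with folds. Z.~Zhang \cite{ZZhang} recently gave a shorter computation of the third derivative on surfaces, again followed by the fold estimate of \cite{Blair}.

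The aim of this note is to prove the two theorems of \cite{Blair} without any of these three steps. The second is obtained in a stronger form.

\begin{theorem}\label{T:2D}
Suppose that $n=2$ and that the curvature of $M$ lies in $[-1,0]$. Then, with $C$ independent of $\gamma$,
\[
\left\|\Rg\circ\mathbf{1}_{[\lambda,\lambda+(\log\lambda)^{-1}]}(\sD)\right\|_{L^2(M)\to L^4(\gamma)}\leq C\frac{\lambda^{\frac14}}{(\log\lambda)^{\frac14}},\qquad\lambda\geq3.
\]
If the curvature is negative, $(\log\lambda)^{\frac14}$ can be replaced by $(\log\lambda)^{\frac12}$.
\end{theorem}

\begin{theorem}\label{T:3D}
Suppose that $n=3$ and that the sectional curvatures of $M$ lie in $[-1,0]$. Then, with $C$ independent of $\gamma$,
\[
\left\|\Rg\circ\mathbf{1}_{[\lambda,\lambda+(\log\lambda)^{-1}]}(\sD)\right\|_{L^2(M)\to L^2(\gamma)}\leq C\frac{\lambda^{\frac12}(\log\log\lambda)^{\frac12}}{(\log\lambda)^{\frac12}},\qquad\lambda\geq3.
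\]
If the sectional curvatures are negative, the factor $(\log\log\lambda)^{\frac12}$ can be omitted.
\end{theorem}

The lower bound $-1$ is only a normalization of the metric, and the threshold $\lambda\geq3$ only keeps the logarithms away from zero. Theorem \ref{T:2D} is \cite[Theorem 1.1]{Blair}; its last assertion is also known, see \cite[Remark 1]{CZhang} and \cite{ZZhang}. Theorem \ref{T:3D} contains \cite[Theorem 1.2]{Blair} and the bound of \cite{CZhang}. To our knowledge it is new for variable curvature, a case which the method of \cite{Blair} leaves open.

We keep the framework of the earlier papers. The kernel is written as a sum over deck transformations $\alpha$, and those which move a lift of $\gamma$ into a tube about its own extension are handled by the counting argument of \cite{BlairSogge}. We add two observations. First, it costs only a factor of two to set aside the \emph{inverses} of these $\alpha$ as well, and on a surface this removes every zero of $\partial_{rs}^2\phi$. Second, in any dimension the remaining terms have the form $G+G^*$, where $G^2$ is negligible because $\phi$ is convex in each variable. The positivity of the whole operator then bounds the $L^2$ norm of $G$ by that of the terms already treated. Convexity of the distance was used in a related way for period integrals in \cite{ChenSoggePeriods}, \cite{SXZ}.

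Apart from textbook facts, we quote only \eqref{universal} and the Hadamard parametrix with its exponential bounds, both of which the earlier proofs also use. In \S\ref{S:reductions} we carry out the reductions and deduce Theorem \ref{T:2D} from two geometric lemmas. These are proved in \S\ref{S:geometry}. Theorem \ref{T:3D} is proved in \S\ref{S:3D}.

\subsection*{Notation}
We write $A\lesssim B$ or $A=O(B)$ for an inequality whose constant does not depend on $\lambda$, $\gamma$ or the deck transformation involved. The constant $C$ in $e^{CT}$ may grow from line to line, but depends only on $(M,g)$. The norm of an operator from $L^p(0,1)$ to $L^q(0,1)$ is denoted by $\|\cdot\|_{p\to q}$.

\section{Reduction to the universal cover}\label{S:reductions}

Set
\[
T=c\log\lambda,
\]
where $c\in(0,1)$ is so small that each of the finitely many factors $e^{CT}$ below is at most $\lambda^{1/8}$. By \eqref{universal} we may assume that $\lambda$, and hence $T$, is large. Choose an even $\chi\in\mathcal S(\RR)$ with $\chi\geq0$ on $\RR$, $\chi\geq1$ on $[-1,1]$, and $\widehat\chi$ supported in $[-1,1]$. Let
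\[
m(\mu)=\chi(T(\mu-\lambda))+\chi(T(\mu+\lambda))=\frac{2}{\pi T}\int_0^\infty\widehat\chi(\tau/T)\cos(\lambda\tau)\cos(\mu\tau)\,d\tau
\]
and
\[
A=T\lambda^{-\frac{n-1}2}\,\Rg\, m(\sD)\,\Rg^*.
\]
Since $m\geq0$, the operator $A$ is positive semidefinite on $L^2(0,1)$. Since $m\geq1$ on $[\lambda,\lambda+(\log\lambda)^{-1}]$, the square of the norm in either theorem is at most $T^{-1}\lambda^{(n-1)/2}\|A\|_{p_n'\to p_n}$, by duality. It therefore suffices to show that
\begin{equation}\label{goal}
\|A\|_{p_n'\to p_n}\lesssim\Lambda,
\end{equation}
where $\Lambda=1$ if the curvature is negative, and otherwise $\Lambda=T^{1/2}$ for $n=2$ and $\Lambda=\log T$ for $n=3$.

Take an even, real $\beta\in C_c^\infty(\RR)$ equal to $1$ on $[-3,3]$. Split $m=m_0+m_1$ by inserting $\beta(\tau)$ and $1-\beta(\tau)$ in the integral, and split $A=A_0+A_1$ accordingly. The functions $\beta(\tau)\widehat\chi(\tau/T)$ are bounded in $C_c^\infty$, so $T|m_0(\mu)|\lesssim(1+|\mu-\lambda|)^{-3}$ for $\mu\geq0$. Cutting the spectrum into unit intervals and applying \eqref{universal} and its dual on each of them gives
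\begin{equation}\label{local}
\|A_0\|_{p_n'\to p_n}\lesssim\lambda^{-\frac{n-1}2}\sum_{k\geq0}(1+|k-\lambda|)^{-3}(1+k)^{\frac{n-1}2}\lesssim1.
\end{equation}

To treat $A_1$, let $(\wtM,\tilde g)$ be the universal cover, $d$ its distance function, $\Gamma$ the group of deck transformations, and $\tg:\RR\to\wtM$ a complete geodesic whose restriction to $[0,1]$ lifts $\gamma$. The points of a $\Gamma$-orbit are uniformly separated, so by volume comparison
\begin{equation}\label{orbit}
\text{a ball of radius $R$ contains $O(e^{CR})$ points of any orbit.}
\end{equation}
Let $J(x,y)$ be the volume density at $y$ in polar coordinates about $x$, so that $dV=J\,d\rho\,d\omega$ with $\rho=d(x,y)$. It is $\Gamma$-invariant and symmetric in $x,y$ (see \cite[Ch.~6]{Besse}). If the sectional curvatures lie in $[-1,-\kappa^2]$ with $\kappa\geq0$, then
\begin{equation}\label{Jbounds}
\big(\kappa^{-1}\sinh\kappa\rho\big)^{n-1}\leq J\leq(\sinh\rho)^{n-1},
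\end{equation}
where the left side means $\rho^{n-1}$ when $\kappa=0$ (see \cite[Ch.~11]{Lee}). If the curvature is negative, we can take $\kappa>0$ by compactness.

For $\tau\geq0$ put $b(\tau)=(1-\beta(\tau))\widehat\chi(\tau/T)$. This function is real and supported in $[3,T]$, and each of its derivatives is $O(1)$. The following form of the kernel is standard (compare \cite[Lemma 3.1]{ChenSogge}); we recall how it is derived.

\begin{lemma}\label{L:kernel}
The kernel of $m_1(\sDt)$ vanishes for $d(x,y)>T$, and
\[
T\lambda^{-\frac{n-1}2}m_1(\sDt)(x,y)=2\Re\big(a(x,y)e^{i\lambda d(x,y)}\big)+O(\lambda^{-\frac12}e^{CT}).
\]
Here $a(x,y)=c_n\,b(d(x,y))J(x,y)^{-1/2}$ for a constant $c_n\in\mathbb C$, and we have $|a|\lesssim1$ and $|\nabla_{x,y}a|\lesssim e^{CT}$.
\end{lemma}

\begin{proof}
The first claim is finite propagation speed, so let $\rho=d(x,y)\leq T$. Let $H_\nu(t)$ be the distribution $t_+^\nu/\nu!$, continued analytically in $\nu$. The Hadamard parametrix states that for a fixed large $N$ and $\tau>0$,
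\[
\cos(\tau\sDt)(x,y)=\sum_{j=0}^Nw_j(x,y)\,\tau H_{j-\frac{n+1}2}(\tau^2-\rho^2)+O(e^{C\tau}),
\]
where $w_0$ is a constant multiple of $(\rho^{n-1}/J)^{1/2}$ and $|w_j|+|\nabla_{x,y}w_0|\lesssim e^{C\rho}$. See \cite{Berard}, and also \cite[\S3]{HassellTacy} and \cite[Appendix B]{Keeler}. Together with \eqref{Jbounds}, this gives the bounds on $a$.

The kernel of $m_1(\sDt)$ is $\frac2{\pi T}\Re\int e^{i\lambda\tau}b(\tau)\cos(\tau\sDt)(x,y)\,d\tau$. For $\tau>0$ we have $H_\nu(\tau^2-\rho^2)=(\tau+\rho)^\nu H_\nu(\tau-\rho)$. Moreover, the identity $\int e^{i\lambda t}H_\nu(t)\,dt=e^{i\pi(\nu+1)/2}(\lambda+i0)^{-\nu-1}$ implies
\[
\int e^{i\lambda\tau}\psi(\tau)H_\nu(\tau-\rho)\,d\tau=e^{i\pi(\nu+1)/2}e^{i\lambda\rho}\lambda^{-\nu-1}\psi(\rho)+O(\lambda^{-\nu-2}),
\]
with a constant controlled by finitely many Schwartz seminorms of $\psi(\rho+\cdot)$. Apply this with $\nu=j-\frac{n+1}2$ and $\psi(\tau)=b(\tau)\tau(\tau+\rho)^\nu$, for which these seminorms are $O(T^C)$. The leading part of the term $j=0$ gives the main term in the lemma. Since $n\leq3$, everything else contributes $O(e^{CT})$ to the kernel of $m_1(\sDt)$.
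\end{proof}

For $\alpha\in\Gamma$ and $(r,s)\in[0,1]^2$, define
\[
\phi_\alpha(r,s)=d(\alpha\tg(r),\tg(s)),\qquad a_\alpha(r,s)=a(\alpha\tg(r),\tg(s)),
\]
and let $K_\alpha$ be the operator with kernel $a_\alpha e^{i\lambda\phi_\alpha}$. Let $\Gamma_T$ be the set of $\alpha$ for which $1\leq\phi_\alpha\leq T+2$ on all of $[0,1]^2$. It has $O(e^{CT})$ elements by \eqref{orbit}. Since $\phi_\alpha$ varies by at most $2$ on the square, $a_\alpha\equiv0$ for $\alpha\notin\Gamma_T$. We also have
\begin{equation}\label{symmetry}
\phi_{\alpha^{-1}}(r,s)=\phi_\alpha(s,r),\qquad a_{\alpha^{-1}}(r,s)=a_\alpha(s,r).
\end{equation}
Hence $\Gamma_T$ is closed under inversion, and the kernel of $K_\alpha^*$ is the complex conjugate of the kernel of $K_{\alpha^{-1}}$. The kernel of $m_1(\sD)$ is the sum over $\Gamma$ of the translates of the kernel of $m_1(\sDt)$. Thus Lemma \ref{L:kernel} and \eqref{orbit} give
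\begin{equation}\label{expansion}
A=A_0+E+\sum_{\alpha\in\Gamma_T}(K_\alpha+K_\alpha^*),
\end{equation}
where the kernel of $E$ is $O(\lambda^{-1/2}e^{CT})=O(1)$.

For $\alpha\in\Gamma_T$, set
\[
u_\alpha=\sqrt{1-(\partial_r\phi_\alpha)^2},\qquad v_\alpha=\sqrt{1-(\partial_s\phi_\alpha)^2}.
\]
These are the sines of the angles which the geodesic from $\alpha\tg(r)$ to $\tg(s)$ makes with $\alpha\tg$ and with $\tg$. We call $\alpha$ \emph{transverse} if \emph{both}
\begin{equation}\label{transverse}
u_\alpha\geq e^{-T}\quad\text{and}\quad v_\alpha\geq e^{-T}\qquad\text{on }[0,1]^2,
\end{equation}
and \emph{tangential} otherwise. The next two lemmas are proved in \S\ref{S:geometry}.

\begin{lemma}\label{L:count}
For each integer $k\geq1$, there are $O(1)$ tangential $\alpha\in\Gamma_T$ with $k\leq\phi_\alpha(0,0)<k+1$.
\end{lemma}

\begin{lemma}\label{L:hessian}
For every $\alpha\in\Gamma_T$,
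\begin{equation}\label{convex}
\frac{u_\alpha^2}{\phi_\alpha}\leq\partial_{rr}^2\phi_\alpha\leq2,\qquad\frac{v_\alpha^2}{\phi_\alpha}\leq\partial_{ss}^2\phi_\alpha\leq2.
\end{equation}
If $n=2$, then in addition
\begin{equation}\label{mixed}
|\partial^2_{rs}\phi_\alpha|\geq\frac{u_\alpha v_\alpha}{\sinh\phi_\alpha}.
\end{equation}
\end{lemma}

If $k\leq\phi_\alpha(0,0)<k+1$, then $\phi_\alpha\geq\max(3,k-2)\geq k/2$ on the support of $a_\alpha$. By Lemma \ref{L:count} and \eqref{Jbounds}, the tangential terms therefore satisfy
\[
\sum_{\alpha\text{ tangential}}|a_\alpha|\lesssim\sum_{1\leq k\leq T+2}\big(\kappa^{-1}\sinh(\kappa k/2)\big)^{-\frac{n-1}2}\lesssim\Lambda.
\]
An operator on $[0,1]$ with kernel $O(\Lambda)$ has $L^{p_n'}\to L^{p_n}$ norm $O(\Lambda)$. Combining this with \eqref{local} and \eqref{expansion}, we arrive at
\begin{equation}\label{decomposition}
A=L+G+G^*,\qquad\|L\|_{p_n'\to p_n}\lesssim\Lambda,\qquad G=\sum_{\alpha\text{ transverse}}K_\alpha.
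\end{equation}
So \eqref{goal} will follow once we show that $\|G\|_{p_n'\to p_n}\lesssim\Lambda$.

\subsection{Completion of the proof of Theorem \ref{T:2D}}
Let $n=2$ and let $\alpha$ be transverse. The kernel of $K_\alpha^*K_\alpha$ is
\[
I(s,s')=\int_0^1e^{i\lambda h(r)}\,\overline{a_\alpha(r,s)}\,a_\alpha(r,s')\,dr,\qquad h(r)=\phi_\alpha(r,s')-\phi_\alpha(r,s).
\]
By \eqref{transverse} and \eqref{mixed} we have $|\partial_{rs}^2\phi_\alpha|\gtrsim e^{-3T}$ on the whole square, so $|h'|\gtrsim e^{-3T}|s-s'|$ by the mean value theorem. Also $|h''|\leq2$ by \eqref{convex}. One integration by parts, together with the trivial bound, gives
\[
|I(s,s')|\lesssim\min\big(1,\;e^{CT}\lambda^{-1}|s-s'|^{-2}\big).
\]
The integral of the right side in either variable is $O(e^{CT}\lambda^{-1/2})$. By Schur's test, $\|K_\alpha\|_{2\to2}\lesssim e^{CT}\lambda^{-1/4}$. We interpolate with $\|K_\alpha\|_{1\to\infty}\lesssim1$ and sum over the $O(e^{CT})$ transverse $\alpha$ to get
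\[
\|G\|_{4/3\to4}\lesssim e^{CT}\lambda^{-\frac18}\leq1.
\]
This proves \eqref{goal} for $n=2$, and hence Theorem \ref{T:2D}.\qed

\begin{remark}
The tube used in \cite{XiZhang}, \cite{Blair}, \cite{ZZhang} guarantees the lower bound on $v_\alpha$ but not the one on $u_\alpha$. The folds in those papers are the points where $u_\alpha=0$. By Lemma \ref{L:count}, they occur for only $O(T)$ elements of $\Gamma_T$.
\end{remark}

\section{The distance between two geodesics}\label{S:geometry}

We use two standard comparison results for curvatures in $[-1,0]$; see \cite[Ch.~11]{Lee}. By Jacobi field comparison, two unit speed geodesics leaving a point of $\wtM$ at angle $\omega$ are at distance at most $\omega\sinh\rho$ at time $\rho$. By Hessian comparison, if $\eta$ is a unit speed geodesic segment avoiding $y\in\wtM$ and $h(r)=d(\eta(r),y)$, then
\begin{equation}\label{hessiancomparison}
\frac{1-(h')^2}{h}\leq h''\leq\big(1-(h')^2\big)\coth h.
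\end{equation}

\subsection{Proof of Lemma \ref{L:count}}
Let $\alpha\in\Gamma_T$ with $k\leq\phi_\alpha(0,0)<k+1$. Suppose first that $v_\alpha(r,s)<e^{-T}$ at some point, and put $\rho=\phi_\alpha(r,s)$. The geodesic from $\tg(s)$ to $\alpha\tg(r)$ makes an angle of at most $2e^{-T}$ with one of $\pm\dot{\tg}(s)$. For that sign,
\[
d\big(\alpha\tg(r),\tg(s\pm\rho)\big)\leq2e^{-T}\sinh(T+2)<8.
\]
Since $r,s\in[0,1]$ and $|\rho-k|\leq3$, the orbit point $\alpha\tg(0)$ lies within distance $13$ of $\tg(k)$ or $\tg(-k)$. By \eqref{orbit}, and since $\Gamma$ acts freely, there are $O(1)$ such $\alpha$. This is the counting argument of \cite{BlairSogge}.

Suppose instead that $u_\alpha(r,s)<e^{-T}$ at some point. By \eqref{symmetry}, we have $v_{\alpha^{-1}}(s,r)<e^{-T}$ and $\phi_{\alpha^{-1}}(0,0)=\phi_\alpha(0,0)$. Thus $\alpha^{-1}$ is one of the elements just counted.\qed

\subsection{Proof of Lemma \ref{L:hessian}}
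The bounds \eqref{convex} follow from \eqref{hessiancomparison}, since $\phi_\alpha\geq1$ and $\coth1<2$.

Now let $n=2$ and fix $r$. Take polar coordinates $(\rho,\theta)$ about $\alpha\tg(r)$, with $\theta=0$ in the direction of the geodesic $\alpha\tg$. The metric is $d\rho^2+J^2d\theta^2$, and $\tg(s)$ has coordinates $(\phi_\alpha(r,s),\theta(s))$ for a smooth function $\theta(s)$. The first variation formula and the fact that $\tg$ has unit speed give
\[
\partial_r\phi_\alpha=-\cos\theta(s),\qquad(\partial_s\phi_\alpha)^2+J^2\theta'(s)^2=1.
\]
Hence $|\sin\theta|=u_\alpha$ and $|\theta'|=v_\alpha/J$. Differentiating the first identity in $s$ yields $|\partial_{rs}^2\phi_\alpha|=u_\alpha v_\alpha/J$, which is the classical second variation formula in the form used in \cite{Blair}, \cite{ZZhang}. Now \eqref{mixed} follows from \eqref{Jbounds}.\qed

\section{The critical bound in 3 dimensions}\label{S:3D}

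Here $p_3=2$, and all operator norms are taken on $L^2(0,1)$. When $n=3$, the derivative $\partial_{rs}^2\phi_\alpha$ can vanish even for transverse $\alpha$. We therefore do not try to bound the individual $K_\alpha$, and instead show that
\begin{equation}\label{square}
\|G^2\|\lesssim1.
\end{equation}

Let $\alpha,\alpha'$ be transverse. The kernel of $K_\alpha K_{\alpha'}$ at $(r,t)$ is
\[
\int_0^1e^{i\lambda h(s)}a_\alpha(r,s)\,a_{\alpha'}(s,t)\,ds,\qquad h(s)=\phi_\alpha(r,s)+\phi_{\alpha'}(s,t).
\]
The phase is a \emph{sum} of two convex functions, so \eqref{convex} and \eqref{transverse} give $h''\geq e^{-2T}/(T+2)$. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} states that if $h''\geq\delta>0$ on $[0,1]$, then
\[
\Big|\int_0^1e^{i\lambda h}\psi\,ds\Big|\lesssim(\lambda\delta)^{-\frac12}\big(\|\psi\|_{L^\infty}+\|\psi'\|_{L^1}\big).
\]
Thus the kernel of $K_\alpha K_{\alpha'}$ is $O(e^{CT}\lambda^{-1/2})$. Summing over the $O(e^{CT})$ pairs $(\alpha,\alpha')$ proves \eqref{square}.

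In general a bound on $G^2$ does not control $G$. It does here, because $A\geq0$. The following lemma is a variant of the familiar fact that the diagonal blocks of a positive semidefinite matrix control the off-diagonal ones.

\begin{lemma}\label{L:positivity}
Let $L$ be a bounded operator and $G$ a compact operator on a Hilbert space. If $L+G+G^*\geq0$, then
\[
\|G\|\leq2\|L\|+2\|G^2\|^{\frac12}.
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma:=\|G\|>2\|G^2\|^{1/2}$. Since $G$ is compact, there are unit vectors $f_1,f_2$ with $Gf_1=\sigma f_2$ and $G^*f_2=\sigma f_1$. Then
\[
Gf_2=\sigma^{-1}G^2f_1\qquad\text{and}\qquad G^*f_1=\sigma^{-1}(G^*)^2f_2
\]
both have norm at most $\varepsilon:=\|G^2\|/\sigma$, and $\varepsilon\leq\frac12\|G^2\|^{1/2}$. The vector $f=f_1-f_2$ has norm at most $2$, so
\[
\Re\langle Gf,f\rangle=\Re\langle f_1,G^*f_1\rangle-\sigma-\Re\langle Gf_2,f\rangle\leq3\varepsilon-\sigma.
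\]
Therefore
\[
0\leq\langle(L+G+G^*)f,f\rangle\leq4\|L\|+6\varepsilon-2\sigma,
\]
that is, $\sigma\leq2\|L\|+3\varepsilon$.
\end{proof}

The operator $G$ in \eqref{decomposition} has a bounded kernel on $[0,1]^2$, so it is compact, and $A=L+G+G^*$ is positive semidefinite. Lemma \ref{L:positivity} and \eqref{square} give $\|G\|\lesssim\Lambda$. This proves \eqref{goal} for $n=3$, and hence Theorem \ref{T:3D}.\qed

\begin{thebibliography}{99}

\bibitem{Berard} P.~H. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. \textbf{155} (1977), 249--276.

\bibitem{Besse} A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{Blair} M.~D. Blair, \emph{On logarithmic improvements of critical geodesic restriction bounds in the presence of nonpositive curvature}, Israel J. Math. \textbf{224} (2018), 407--436. References are to arXiv:1607.03174.

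\bibitem{BlairSogge} M.~D. Blair and C.~D. Sogge, \emph{Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions}, J. Differential Geom. \textbf{109} (2018), 189--221.

\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem{Chen} X.~Chen, \emph{An improvement on eigenfunction restriction estimates for compact boundaryless Riemannian manifolds with nonpositive sectional curvature}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4019--4039.

\bibitem{ChenSogge} X.~Chen and C.~D. Sogge, \emph{A few endpoint geodesic restriction estimates for eigenfunctions}, Comm. Math. Phys. \textbf{329} (2014), 435--459.

\bibitem{ChenSoggePeriods} X.~Chen and C.~D. Sogge, \emph{On integrals of eigenfunctions over geodesics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 151--161.

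\bibitem{HassellTacy} A.~Hassell and M.~Tacy, \emph{Improvement of eigenfunction estimates on manifolds of nonpositive curvature}, Forum Math. \textbf{27} (2015), 1435--1451.

\bibitem{Hu} R.~Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. \textbf{21} (2009), 1021--1052.

\bibitem{Keeler} B.~Keeler, \emph{A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points}, Ann. Inst. Fourier (Grenoble) \textbf{74} (2024); arXiv:1905.05136.

\bibitem{Lee} J.~M. Lee, \emph{Introduction to Riemannian manifolds}, 2nd ed., Springer, 2018.

\bibitem{SXZ} C.~D. Sogge, Y.~Xi and C.~Zhang, \emph{Geodesic period integrals of eigenfunctions on Riemannian surfaces and the Gauss--Bonnet theorem}, Camb. J. Math. \textbf{5} (2017), 123--151.

\bibitem{SoggeZelditch} C.~D. Sogge and S.~Zelditch, \emph{On eigenfunction restriction estimates and $L^4$-bounds for compact surfaces with nonpositive curvature}, arXiv:1108.2726.

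\bibitem{Stein} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{XiZhang} Y.~Xi and C.~Zhang, \emph{Improved critical eigenfunction restriction estimates on Riemannian surfaces with nonpositive curvature}, Comm. Math. Phys. \textbf{350} (2017), 1299--1325.

\bibitem{CZhang} C.~Zhang, \emph{Improved critical eigenfunction restriction estimates on Riemannian manifolds with constant negative curvature}, J. Funct. Anal. \textbf{272} (2017), 4642--4670.

\bibitem{ZZhang} Z.~Zhang, \emph{Spectral and Schr\"odinger estimates restricted to submanifolds}, arXiv:2511.02012.

\end{thebibliography}

\end{document}
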